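\documentclass[10pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent{\bf #1.} }{\hfill$\Box$\medskip}

\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\Z{\mathbb{Z}}
\def\ind{\mathbf{1}}
\def\sA{\mathcal{A}}
\def\sD{\mathcal{D}}
\def\sG{\mathcal{G}}
\def\Cov{\mathrm{Cov}}
\def\Var{\mathrm{Var}}

\begin{document}

\title{\Large\bf Monotonicity in the couplings for Ising Glauber dynamics:\\
Peres's conjecture at high temperature and killed dynamics at all temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how the Glauber dynamics of a zero-field Ising ferromagnet depends on the coupling constants $J_{ij}$. Peres conjectured that on every finite graph the relaxation time increases with each coupling. The published proofs cover cycles and the Curie--Weiss model, where the dynamics reduces to a small matrix. We prove the conjecture on every finite graph, and for arbitrary update rates, under the condition $\max_i\sum_j J_{ij}\le 1/20$, which does not involve the size of the graph. We first bound the derivative of the spectral gap by a quadratic expression in two random clusters, and then show that this expression has the required sign. The conjecture remains open for stronger couplings. However, its analogue for killed dynamics holds with no restriction on the couplings: we prove that the principal eigenvalue associated with any increasing supermodular potential is monotone. In particular, on every finite graph and at every temperature, persistence rates and the large deviation rate function of the time-averaged magnetization are nonincreasing in each coupling.
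\end{abstract}

\section{Introduction}\label{sec:intro}

Correlation inequalities are among the basic tools for the ferromagnetic Ising model. The inequalities of Griffiths, Kelly and Sherman \cite{Griffiths,KS} say that equilibrium correlations grow when any coupling is strengthened. They allow one to compare different temperatures and different graphs without solving the model. Out of equilibrium the model is usually described by Glauber dynamics \cite{Glauber}, in which spins are resampled one at a time. This Markov process is also a standard sampling algorithm \cite{LPW}. Much less is known about comparing its behaviour for two different sets of couplings.

Let $J=(J_{ij})$ be nonnegative couplings on a finite set of sites, and let $\lambda(J)$ be the spectral gap of the heat-bath dynamics with no external field. The relaxation time is $1/\lambda(J)$. Stronger couplings make it harder for spins to turn against their neighbours, and Peres conjectured that
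\begin{align}\label{conj}
J_{ij}\le J'_{ij}\ \text{ for all } i,j \qquad\Longrightarrow\qquad \lambda(J)\ge\lambda(J').
\end{align}
The conjecture was recorded in 2003 by Nacu \cite[Conjecture 2]{Nacu}. It also appears in \cite{BKMP}, among the open problems in \cite[p.~299]{LPW}, and in \cite[Question 2.3]{Simons}. Nacu proved it for cycles, and Kargin \cite{Kargin} proved monotonicity in the temperature for the complete graph with equal couplings. Both proofs depend on special knowledge of the slowest eigenfunction, which is not available on a general graph.

Our aim is to estimate the derivative of an eigenvalue with respect to one coupling using only the fact that its eigenfunction is increasing. We express the derivative through two independent copies of the model and two random clusters, and we build a test function by \emph{sorting} the values that the eigenfunction takes when one or the other cluster is reversed. This leads to two results. The first (Theorem \ref{thm:gap}) is that \eqref{conj} holds on every finite graph whenever
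\begin{align}\label{hightemp}
\alpha(J'):=\max_i\sum_j J'_{ij}\le\frac1{20}.
\end{align}
For graphs of maximum degree $\Delta$ this covers all inverse temperatures $\beta\le1/(20\Delta)$, which for $\Delta\ge3$ is within a constant factor of the uniqueness threshold of the $\Delta$-regular tree. We do not prove \eqref{conj} without \eqref{hightemp}. The second result (Theorem \ref{thm:killed}) needs no condition on the temperature. It establishes the corresponding monotonicity for the principal eigenvalue of the dynamics with killing, and it can be viewed as a dynamical form of the Griffiths inequality.

Section \ref{sec:prelim} introduces the model, reviews earlier results and explains why \eqref{conj} is delicate even for weak couplings. Section \ref{sec:main} contains the two-cluster representation and the main results. Section \ref{sec:examples} gives examples and Section \ref{sec:conc} discusses what is left open. The proofs are collected in the Appendix.

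\section{Preliminaries}\label{sec:prelim}

Let $V$ be a finite set and let $J_{ij}=J_{ji}\ge0$ for $i,j\in V$, with $J_{ii}=0$. A graph is described by setting $J_{ij}=0$ on its non-edges. The Ising measure on $\Omega=\{-1,+1\}^V$ is
\begin{align*}
\pi(x)\propto\exp\Big(\sum_{\{i,j\}}J_{ij}x_ix_j\Big),
\end{align*}
and $\pi(f)$, $\Var$ and $\Cov$ denote the mean, variance and covariance under $\pi$. We give $\Omega$ the coordinatewise order, and \emph{increasing} is always meant in the weak sense. For $k\in V$ let $P_kf$ be the conditional expectation of $f$ given $(x_j)_{j\ne k}$. Fix rates $r_k>0$ that do not depend on $J$. The heat-bath Glauber dynamics $(\sigma(t))_{t\ge0}$ has generator
\begin{align*}
Lf=\sum_{k\in V}r_k(P_kf-f).
\end{align*}
The usual choice is $r_k=1$. Writing
\begin{align*}
\Gamma f=\sum_{k\in V}r_k(f-P_kf)^2,
\end{align*}
we have $-\pi(fLf)=\pi(\Gamma f)$, and the spectral gap is
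\begin{align}\label{defgap}
\lambda(J)=\min_{f\ \mathrm{nonconstant}}\frac{\pi(\Gamma f)}{\Var(f)}.
\end{align}
Taking $f(x)=x_k$, which has variance one, shows that
\begin{align}\label{gapupper}
\lambda(J)\le r_*:=\min_k r_k.
\end{align}

We shall also consider the largest eigenvalue of $L+W$ for a potential $W:\Omega\to\R$,
\begin{align}\label{defLambda}
\Lambda(J,W)=\max_{f\neq0}\frac{\pi(Wf^2-\Gamma f)}{\pi(f^2)}
=\lim_{t\to\infty}\frac1t\log\E\exp\Big(\int_0^tW(\sigma(s))\,ds\Big).
\end{align}
The second equality is the Feynman--Kac formula. If $W\le0$, then $-\Lambda(J,W)$ is the decay rate of the survival probability when the process is killed at rate $-W$.

The conditional probability that $x_k=+1$ is an increasing function of the other spins. Hence each $P_k$ maps increasing functions to increasing functions. This has the following standard consequence. Part (a) is due to Peres for equal rates (see \cite{Nacu}), and we recall the argument in the Appendix.

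\begin{lemma}\label{lem:increasing}
(a) There is an increasing $f$ with $\pi(f)=0$, $\pi(f^2)=1$ and $-Lf=\lambda(J)f$.

(b) If $W$ is increasing, there is an increasing $f>0$ with $\pi(f^2)=1$ and $(L+W)f=\Lambda(J,W)f$.
\end{lemma}

\subsection{Earlier results}

On a cycle the generator preserves the linear functions of the spins. Nacu \cite{Nacu} showed that the gap is attained by such a function and differentiated the resulting $|V|\times|V|$ eigenvalue problem. On the complete graph with equal couplings the gap is that of the magnetization, which is a birth--death chain, and Kargin \cite{Kargin} differentiated its tridiagonal transition matrix. We follow both authors in differentiating an eigenvalue, but no such reduction is available to us. Table \ref{tab:results} compares the statements.

\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|l|}
\hline
Result & Quantity & Graphs & Couplings\\ \hline
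Nacu \cite{Nacu} & $\lambda$ & cycles and paths & arbitrary\\
Kargin \cite{Kargin} & $\lambda$ & complete graphs & all equal\\
Theorem \ref{thm:gap} & $\lambda$ & all & $\alpha(J)\le1/20$\\
Theorem \ref{thm:killed} & $\Lambda$ & all & arbitrary\\ \hline
\end{tabular}
\caption{Monotonicity results for the spectral gap $\lambda$ and the principal eigenvalue $\Lambda$.}
\label{tab:results}
\end{table}

\subsection{Obstacles to a direct comparison}

One might try to couple the dynamics for $J$ and $J'$ so that one always lies above the other. As Nacu observed, this is impossible because the spins have mean zero under both stationary laws. One might instead try to show that the expected spin at time $t$, started from the all-plus state, increases with the couplings. Shirai \cite{Shirai} showed that this is false.

An expansion in the couplings with absolute error bounds does not settle the question under \eqref{hightemp} either, because the inequality has no uniform margin. For instance, suppose that $u$ and $v$ lie in different components and that $\lambda(J)$ is a simple eigenvalue. Reversing all spins in one component shows that the gap is an even function of $J_{uv}$, so its derivative at $J_{uv}=0$ is exactly zero. Nearby connected graphs have arbitrarily small derivatives. We therefore need an estimate in which the errors are proportional to the main term.

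\section{Monotonicity through sorted cluster flips}\label{sec:main}

Fix distinct sites $u,v\in V$. We first express derivatives in $J_{uv}$ through two random clusters (Section \ref{sec:rep}). We then introduce the sorting operation and use it to bound the derivative of the gap at any temperature (Section \ref{sec:sort}). The two monotonicity theorems are stated in Sections \ref{sec:gap} and \ref{sec:killed}.

\subsection{A two-cluster representation of the derivative}\label{sec:rep}

Let $I(x)=\ind\{x_u\ne x_v\}$. Since $x_ux_v=1-2I(x)$, for any $g$ and $f$ that do not depend on $J$ we have
\begin{align}\label{derivs}
\frac{\partial}{\partial J_{uv}}\pi(g)=-2\,\Cov(I,g)
\qquad\text{and}\qquad
\frac{\partial}{\partial J_{uv}}\pi(\Gamma f)=-2\,\Cov(I,\Gamma f).
\end{align}
In the second identity the derivative of $P_kf$ contributes nothing. It is a function of $(x_j)_{j\neq k}$, so it is orthogonal to $f-P_kf$.

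To handle these covariances we use duplicate variables, as in \cite{Ginibre}, together with the two-replica clusters of Chayes, Machta and Redner \cite{CMR,RMC}. Let $X$ and $Y$ have law $\pi$. For each pair $\{i,j\}$ let $\eta_{ij}$ be a Bernoulli variable with mean $1-e^{-4J_{ij}}$. All of these are independent. Define the set of \emph{open bonds}
\begin{align}\label{defomega}
\omega=\big\{\{i,j\}:\ \eta_{ij}=1,\ X_i=X_j,\ Y_i=Y_j\big\}.
\end{align}
The connected components of $(V,\omega)$ are called \emph{clusters}, and $K_u$ and $K_v$ denote the clusters of $u$ and $v$. If $x$ and $y$ are constant on the clusters of $\omega$, then the probability of the state $(x,y,\omega)$ is proportional to
\begin{align}\label{weight}
\prod_{\{i,j\}\in\omega}\big(e^{4J_{ij}}-1\big)\prod_{\{i,j\}:\,x_iy_i=x_jy_j}e^{-2J_{ij}},
\end{align}
and otherwise it is zero. Indeed, a pair that agrees in both copies has weight $e^{2J_{ij}}(1-e^{-4J_{ij}})$ if it is open and $e^{-2J_{ij}}$ if it is closed. A pair that disagrees in both copies has weight $e^{-2J_{ij}}$, and any other pair has weight one. By \eqref{weight}, reversing both $X$ and $Y$ on a cluster preserves the probability of a state.

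Consider the event
\begin{align*}
\sD=\{X_uY_u\ne X_vY_v\}=\{I(X)\neq I(Y)\}.
\end{align*}
On $\sD$ the clusters $K_u$ and $K_v$ are distinct. For signs $a,b$ let $X^{ab}$ be the configuration that equals $a$ on $K_u$, $b$ on $K_v$ and $X$ elsewhere, and write $g^{ab}=g(X^{ab})$. The reversals of $K_u$ and $K_v$ preserve $\sD$ and each $X^{ab}$. Hence, for any function $\Phi$ of the four configurations $X^{ab}$ and any signs $a,b$,
\begin{align}\label{bracket}
\E\big(\ind_{\sD}\,\ind\{X_u=a,\,X_v=b\}\,\Phi\big)=\tfrac14\E(\ind_\sD\Phi)=:\langle\Phi\rangle.
\end{align}
Since $\Cov(I,g)=\E\big((I(X)-I(Y))g(X)\big)$, we obtain
\begin{align}\label{covrep}
\Cov(I,g)=\big\langle g^{+-}+g^{-+}-g^{++}-g^{--}\big\rangle.
\end{align}

\subsection{Sorting and a bound on the derivative}\label{sec:sort}

On $\sD$ set
\begin{align*}
g^\vee=\max\{g^{+-},g^{-+}\}\qquad\text{and}\qquad g^\wedge=\min\{g^{+-},g^{-+}\}.
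\end{align*}
If $g$ is increasing then $g^{--}\le g^\wedge\le g^\vee\le g^{++}$. On the event $\sA=\{Y_u\ne Y_v\}$, which is independent of $X$, define the \emph{sorted value} of $g$ by
\begin{align}\label{defhat}
\widehat g=\begin{cases}
g^\vee&\text{if }X_u=X_v=+1,\\
g^\wedge&\text{if }X_u=X_v=-1,\\
g(X)&\text{if }X_u\ne X_v.
\end{cases}
\end{align}
This makes sense because $\sA\cap\{X_u=X_v\}=\sD\cap\{X_u=X_v\}$. The operation is a random analogue of two-point rearrangement, or polarization (see \cite{BS}). Parts (b) and (c) of the next lemma are familiar properties of such rearrangements. Part (a) is specific to the clusters \eqref{defomega}.

\begin{lemma}\label{lem:sort}
Let $f,g:\Omega\to\R$.
\begin{enumerate}
\item[(a)] Suppose that $g$ is increasing and does not depend on $x_k$. Then on $\sA$, for fixed $Y$, $\eta$ and $(X_j)_{j\ne k}$, the variable $\widehat g$ is a nonincreasing function of $X_k$.
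\item[(b)] $\Cov(I,f^2)=\E\big(\ind_\sA\,(\widehat f^{\,2}-f(X)^2)\big)$.
\item[(c)] $\Cov(I,(f-g)^2)\ge\E\big(\ind_\sA\,\big[(\widehat f-\widehat g)^2-(f(X)-g(X))^2\big]\big)$.
\end{enumerate}
\end{lemma}

\begin{remark}
Changing one spin can alter a cluster drastically, so $\widehat g$ has no useful Lipschitz bound. The point of (a) is that all these alterations act in one direction. Raising a spin enlarges the plus clusters, which \eqref{defhat} lowers, and it shrinks the minus clusters, which \eqref{defhat} raises.
\end{remark}

The amount by which sorting moves $g$ is recorded in the random vector
\begin{align}\label{defPi}
\Pi g=\big(g^{++}-g^\vee,\ g^\wedge-g^{--}\big)\in\R^2,
\end{align}
defined on $\sD$. The map $\Pi$ is not linear. We write $\overline\partial_{uv}$ and $\underline\partial_{uv}$ for the upper and lower right Dini derivatives in $J_{uv}$, so that multiple eigenvalues need no separate treatment.

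\begin{theorem}\label{thm:derivative}
For arbitrary couplings $J\ge0$, and with $f$ as in Lemma \ref{lem:increasing}(a),
\begin{align*}
-\tfrac12\,\overline\partial_{uv}\lambda(J)\ \ge\ \sum_{k\in V}r_k\big\langle|\Pi f-\Pi P_kf|^2\big\rangle-\lambda(J)\big\langle|\Pi f|^2\big\rangle.
\end{align*}
\end{theorem}

\subsection{The spectral gap at high temperature}\label{sec:gap}

The sum in Theorem \ref{thm:derivative} behaves like the Dirichlet form of a process in which $K_u$ and $K_v$ gain and lose leaves, and which is killed when either cluster disappears. For weak couplings each cluster disappears at a rate close to one, so the total rate is close to two. By \eqref{gapupper} a total rate of one is enough. The following Hardy-type inequality makes this precise.

\begin{proposition}\label{prop:hardy}
Let $\alpha=\alpha(J)$. For every increasing $f$,
\begin{align*}
\sum_{k\in V}\big\langle|\Pi f-\Pi P_kf|^2\big\rangle\ \ge\ \Big(\frac32-8\alpha e^{3\alpha}\Big)\big\langle|\Pi f|^2\big\rangle.
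\end{align*}
\end{proposition}

The constant exceeds one when $\alpha\le1/20$, and this gives our first main result.

\begin{theorem}\label{thm:gap}
Let $V$ be any finite set and let $(r_k)_{k\in V}$ be any positive rates. If $0\le J_{ij}\le J'_{ij}$ for all $i,j$ and $\alpha(J')\le1/20$, then $\lambda(J)\ge\lambda(J')$.
\end{theorem}

\subsection{Killed dynamics at all temperatures}\label{sec:killed}

When the eigenfunction is positive we can divide by it, and the negative term in Theorem \ref{thm:derivative} can then be avoided altogether. Recall that $W$ is \emph{supermodular} if
\begin{align*}
W(x\vee y)+W(x\wedge y)\ge W(x)+W(y)\qquad\text{for all }x,y\in\Omega.
\end{align*}

\begin{theorem}\label{thm:killed}
Let $V$ be any finite set, let $(r_k)_{k\in V}$ be any positive rates, and let $W$ be increasing and supermodular. If $0\le J_{ij}\le J'_{ij}$ for all $i,j$, then $\Lambda(J,W)\le\Lambda(J',W)$.
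\end{theorem}

\section{Examples}\label{sec:examples}

\subsection{Graphs of bounded degree and dense graphs}

Let $G$ have maximum degree $\Delta$, and put $J_{ij}=\beta$ on its edges. By Theorem \ref{thm:gap} the relaxation time is nondecreasing in $\beta$ on $[0,1/(20\Delta)]$. For $\beta$ in this interval, deleting any set of edges cannot increase the relaxation time. This applies to all finite subgraphs of $\Z^d$ when $\beta\le1/(40d)$. At the other extreme, the theorem applies to the complete graph on $n$ vertices with arbitrary unequal couplings $J_{ij}\le1/(20n)$.

\subsection{Persistence and time averages}

Persistence of spins and large deviations of their time averages have been studied extensively in the physics literature (see \cite{DG} and the references there). For a nonempty $B\subset V$ and the stationary dynamics, define the persistence rate
\begin{align*}
\vartheta_B(J)=-\lim_{t\to\infty}\frac1t\log\P\big(\sigma_i(s)=+1\text{ for all }i\in B,\ s\le t\big).
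\end{align*}
It is the minimum of $\pi(\Gamma f)/\pi(f^2)$ over nonzero $f$ supported on $\Omega_B=\{x:x_i=+1\text{ for all }i\in B\}$. By \eqref{defLambda} it is therefore the limit of $-\Lambda(J,c(\ind_{\Omega_B}-1))$ as $c\to\infty$. The function $\ind_{\Omega_B}$ is increasing and supermodular, so Theorem \ref{thm:killed} shows that \emph{$\vartheta_B(J)$ is nonincreasing in every coupling}.

Next let $M(x)=\sum_ia_ix_i$ with $a_i\ge0$. The time average $t^{-1}\int_0^tM(\sigma(s))\,ds$ satisfies a large deviation principle with rate function
\begin{align*}
\mathcal I_J(m)=\sup_{c\in\R}\{cm-\Lambda(J,cM)\},
\end{align*}
by the G\"artner--Ellis theorem \cite{DZ}. Spin-flip symmetry gives $\Lambda(J,cM)=\Lambda(J,|c|M)$, and $|c|M$ is increasing and supermodular. Hence \emph{$\mathcal I_J(m)$ is nonincreasing in every coupling, for every $m$}. Both conclusions hold on all finite graphs and at all temperatures.

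\subsection{Two spins}

Let $V=\{u,v\}$, $r_u=r_v=1$ and $\tau=\tanh J_{uv}$. Then $\lambda=1-\tau$, with eigenfunction $f=(x_u+x_v)/\sqrt{2+2\tau}$. On $\sD$ both clusters are singletons, $\Pi P_uf=\Pi P_vf=0$ and $|\Pi f|^2=4/(1+\tau)$. Since $\P(\sD)=(1-\tau^2)/2$, both sides in Theorem \ref{thm:derivative} equal $(1-\tau^2)/2$. So that bound is attained at every temperature.

The same system shows that supermodularity cannot be dropped from Theorem \ref{thm:killed}. For the increasing potential $W=\ind\{x_u\vee x_v=+1\}$ we have $\Lambda(J,cW)=c(3-\tau)/4+O(c^2)$ as $c\downarrow0$, and the leading coefficient decreases with $J_{uv}$.

\section{Conclusions and future work}\label{sec:conc}

We have proved Peres's monotonicity conjecture on all finite graphs in a range of couplings that does not shrink with the number of sites. We have also proved its analogue for killed dynamics for all couplings. Both results come from the sorted cluster flip \eqref{defhat}.

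The full conjecture \eqref{conj} is not settled here. Theorem \ref{thm:derivative} holds at all temperatures, and the restriction \eqref{hightemp} enters only through Proposition \ref{prop:hardy}. We have not optimized the constant $1/20$, but we do not expect that proposition alone to reach a critical point. Its proof uses only the leaves of the clusters. The effect of cut vertices is discarded when we apply Lemma \ref{lem:sort}(a), and a quantitative version of that lemma seems to be the natural next step.

\appendix
\section{Appendix: Proofs of the main results}

\begin{proof}[Proof of Lemma \ref{lem:increasing}]
(a) The operator $L+\sum_kr_k$ preserves increasing functions, and hence so does $e^{tL}$. Any function becomes increasing after adding a large multiple of $\sum_ix_i$, so the increasing functions span $\R^\Omega$. Thus some increasing $g$ has a nonzero projection $f$ on the eigenspace of $-L$ for the eigenvalue $\lambda=\lambda(J)$. Then $f=\lim_{t\to\infty}e^{\lambda t}(e^{tL}g-\pi(g))$ is increasing, and we normalize it.

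(b) For large $c$ the operator $L+W+c$ preserves the cone of nonnegative increasing functions, and hence so does $e^{t(L+W)}$. By the Perron--Frobenius theorem, $e^{t(L+W-\Lambda)}1$ converges to a strictly positive eigenfunction, which is therefore increasing.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sort}]
(a) Fix $Y$ and $\eta$, and let $H$ be the graph on $V$ whose edges are the pairs with $\eta_{ij}=1$ and $Y_i=Y_j$. The cluster of a site $w$ is its component in the subgraph of $H$ induced by $\{i:X_i=X_w\}$. Let $x\le x'$ be two values of $X$ that differ only at $k$. We must show that $\widehat g(x')\le\widehat g(x)$.

First suppose that $k\notin\{u,v\}$. There are three cases.
\begin{itemize}
\item If $x_u\ne x_v$, then $\widehat g(x')=g(x')=g(x)=\widehat g(x)$.
\item If $x_u=x_v=+1$, then $K_u$ and $K_v$ can only grow when we pass from $x$ to $x'$. The configuration $X^{+-}$ is obtained from $X$ by lowering $K_v$, and $X^{-+}$ by lowering $K_u$. So both configurations can only decrease at sites other than $k$. Since $g$ is increasing and does not depend on $x_k$, neither $g^{+-}$ nor $g^{-+}$ increases. The same then holds for their maximum.
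\item If $x_u=x_v=-1$, then $K_u$ and $K_v$ can only shrink. Now $X^{+-}$ and $X^{-+}$ are obtained by raising $K_u$ and $K_v$ respectively. Again both can only decrease at sites other than $k$, so $g^\wedge$ does not increase.
\end{itemize}
Now suppose that $k\in\{u,v\}$. Then $(x_u,x_v)\ne(+1,+1)$, which gives $\widehat g(x)\ge g(x)$. Likewise $(x'_u,x'_v)\ne(-1,-1)$, which gives $\widehat g(x')\le g(x')$. As $g(x)=g(x')$, the claim follows.

(b) The integrand vanishes unless $X_u=X_v$. By \eqref{bracket} its expectation is
\begin{align*}
\big\langle(f^\vee)^2+(f^\wedge)^2-(f^{++})^2-(f^{--})^2\big\rangle.
\end{align*}
The pair $(f^\vee,f^\wedge)$ is a permutation of $(f^{+-},f^{-+})$, so this equals $\Cov(I,f^2)$ by \eqref{covrep}.

(c) In the same way, the right side equals
\begin{align*}
\big\langle(f^\vee-g^\vee)^2+(f^\wedge-g^\wedge)^2-(f^{++}-g^{++})^2-(f^{--}-g^{--})^2\big\rangle.
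\end{align*}
The rearrangement inequality $f^\vee g^\vee+f^\wedge g^\wedge\ge f^{+-}g^{+-}+f^{-+}g^{-+}$ shows that the first two squares sum to at most $(f^{+-}-g^{+-})^2+(f^{-+}-g^{-+})^2$. Now apply \eqref{covrep} to $(f-g)^2$.
\end{proof}

In the remaining proofs, a function on $\Omega$ that appears inside $\E$ without a hat is evaluated at $X$. We write $g_k=P_kf$ and $h_k=f-g_k$. If $f$ is increasing, then $g_k$ satisfies the hypothesis of Lemma \ref{lem:sort}(a). Moreover, given $Y$, $\eta$ and $(X_j)_{j\ne k}$, the variable $h_k(X)$ has mean zero and is nondecreasing in $X_k$. Therefore
\begin{align}\label{sign}
\E(\ind_\sA\,h_k\,Z)\le0
\end{align}
for every function $Z$ of $(X,Y,\eta)$ that is nonincreasing in $X_k$ on $\sA$. Equality holds if $Z$ does not depend on $X_k$.

\medskip
\begin{proof}[Proof of Theorem \ref{thm:derivative}]
Write $\lambda=\lambda(J)$. Keep $f$ fixed and increase $J_{uv}$. The quotient in \eqref{defgap} bounds the gap from above, with equality at $J$. Using \eqref{derivs}, $\pi(f)=0$ and $\pi(f^2)=1$, we get
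\begin{align}\label{dini}
\overline\partial_{uv}\lambda\le-2\,\Cov(I,\Gamma f-\lambda f^2).
\end{align}
On $\sA$ set $D=f(X)-\widehat f$ and $D_k=g_k(X)-\widehat{g_k}$. Then $\widehat f-\widehat{g_k}=h_k(X)-(D-D_k)$, and Lemma \ref{lem:sort}(c) gives
\begin{align*}
\Cov(I,h_k^2)\ge\E\Big(\ind_\sA\big[(D-D_k)^2-2h_kD+2h_kD_k\big]\Big).
\end{align*}
By Lemma \ref{lem:sort}(a) the variable $-D_k$ is nonincreasing in $X_k$, so \eqref{sign} gives $\E(\ind_\sA h_kD_k)\ge0$. We drop this term, multiply by $r_k$ and sum over $k$. Since $\sum_kr_kh_k=-Lf=\lambda f$, we obtain
\begin{align*}
\Cov(I,\Gamma f)\ge\sum_kr_k\E\big(\ind_\sA(D-D_k)^2\big)-2\lambda\E(\ind_\sA fD).
\end{align*}
On the other hand, Lemma \ref{lem:sort}(b) gives $\Cov(I,f^2)=\E(\ind_\sA[D^2-2fD])$. The terms containing $fD$ cancel, and we are left with
\begin{align}\label{maincov}
\Cov(I,\Gamma f-\lambda f^2)\ge\sum_kr_k\E\big(\ind_\sA(D-D_k)^2\big)-\lambda\E(\ind_\sA D^2).
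\end{align}
The variable $D$ is the first coordinate of $\Pi f$ when $X_u=X_v=+1$. It is minus the second coordinate when $X_u=X_v=-1$, and it is zero otherwise. The same relation holds between $D_k$ and $\Pi g_k$. By \eqref{bracket},
\begin{align*}
\E(\ind_\sA D^2)=\langle|\Pi f|^2\rangle\qquad\text{and}\qquad\E\big(\ind_\sA(D-D_k)^2\big)=\langle|\Pi f-\Pi g_k|^2\rangle.
\end{align*}
Substituting these in \eqref{maincov} and using \eqref{dini} proves the theorem.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:hardy}]
We use the classical method of bounding a Dirichlet form from below by means of a positive weight. All states $\zeta=(x,y,\omega)$ considered here belong to $\sD$ and have positive probability.

\emph{Step 1: the weight.} Fix an ordering of $V$. For $w\in\{u,v\}$ and $j\in K_w$, let $d(j)$ be the distance from $j$ to $w$ in $(V,\omega)$. If $j\ne w$, the \emph{parent} of $j$ is the first of its $\omega$-neighbours at distance $d(j)-1$ from $w$. A \emph{leaf} of $K_w$ is a site of $K_w\setminus\{w\}$ that is not the parent of any site. Define
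\begin{align*}
\psi_w=\sum_{j\in K_w}4^{d(j)}\qquad\text{and}\qquad\psi=\psi_u\psi_v.
\end{align*}
If $K_w\ne\{w\}$, then every site of $K_w$ lies on the chain of parents from some leaf $k$ to $w$. The sum of $4^{d(j)}$ along this chain is at most $\frac434^{d(k)}$. Hence in all cases
\begin{align}\label{leaves}
\ind\{K_w=\{w\}\}+\sum_{k\text{ leaf of }K_w}\frac{4^{d(k)}}{\psi_w}\ge\frac34.
\end{align}

\emph{Step 2: classes of states.} Fix $k\notin\{u,v\}$. Let $\sG_k$ be the set of states in which $k$ is either isolated in $\omega$ or a leaf of $K_u$ or $K_v$. Let $\zeta_{-k}$ denote the spins and bonds of $\zeta$ that do not involve $k$, and partition $\sG_k$ into \emph{classes} according to the value of $\zeta_{-k}$. Each class contains four states in which $k$ is isolated, one for each value of $(x_k,y_k)$.

For $\zeta\in\sG_k$, no chain of parents starting from another site passes through $k$. So the clusters of $u$ and $v$ in $\zeta_{-k}$ are $K_u\setminus\{k\}$ and $K_v\setminus\{k\}$, and the distances $d(j)$ for $j\ne k$ are the same in $\zeta_{-k}$ as in $\zeta$. Consequently the following objects are constant on each class:
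\begin{itemize}
\item the sums $\psi_w^0=\sum_{j\in K_w\setminus\{k\}}4^{d(j)}$;
\item the four configurations $X^{ab}$ restricted to $V\setminus\{k\}$;
\item the vector $\Pi g_k$, because $g_k$ does not depend on $x_k$.
\end{itemize}

\emph{Step 3: the probability of attaching a leaf.} Fix a class and a site $j\in(K_u\cup K_v)\setminus\{k\}$. Let $p_{kj}$ be the conditional probability, within the class, that $k$ is a leaf with parent $j$. Put
\begin{align*}
s=\sum_{i\ne k:\ x_iy_i=x_jy_j}J_{ki}\qquad\text{and}\qquad s'=\sum_{i\ne k:\ x_iy_i\ne x_jy_j}J_{ki},
\end{align*}
so that $s+s'\le\alpha$. We compare the factors of \eqref{weight} that involve $k$. The four states in which $k$ is isolated have total weight
\begin{align*}
2e^{-2s}+2e^{-2s'}\ge4e^{-s-s'}.
\end{align*}
If $\{k,j\}$ is open, then $(x_k,y_k)=(x_j,y_j)$, and every other open bond at $k$ leads to a site counted in $s$. Such states have total weight at most
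\begin{align*}
e^{-2s}\big(e^{4J_{kj}}-1\big)e^{4(s-J_{kj})}\le4J_{kj}e^{2s}.
\end{align*}
It follows that
\begin{align}\label{attach}
p_{kj}\le J_{kj}e^{3s+s'}\le e^{3\alpha}J_{kj}.
\end{align}

\emph{Step 4: the contribution of one site.} Let $\E_k$ denote conditional expectation within a class. Then
\begin{align*}
\E_k\psi=\psi_u^0\psi_v^0+A_u\psi_v^0+A_v\psi_u^0,
\qquad\text{where}\quad A_w=\sum_{j\in K_w\setminus\{k\}}p_{kj}4^{d(j)+1}.
\end{align*}
The quantity $1-\psi_u^0\psi_v^0/\psi$ equals $4^{d(k)}/\psi_w$ if $k$ is a leaf of $K_w$, and it is zero if $k$ is isolated. Using $\psi_w^0\le\psi_w$ and \eqref{attach}, we find that at every state of $\sG_k$,
\begin{align}\label{potential}
1-\frac{\E_k\psi}{\psi}\ \ge\ \sum_{w\in\{u,v\}}\frac1{\psi_w}\Big(\ind\{k\text{ is a leaf of }K_w\}\,4^{d(k)}-4e^{3\alpha}\sum_{j\in K_w}J_{kj}4^{d(j)}\Big)=:R_k.
\end{align}
The Cauchy--Schwarz inequality gives $|\E_k\Pi f|^2\le(\E_k\psi)\,\E_k(|\Pi f|^2/\psi)$. Since $\Pi g_k$ is constant on the class,
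\begin{align*}
\E_k|\Pi f-\Pi g_k|^2\ \ge\ \E_k|\Pi f|^2-|\E_k\Pi f|^2\ \ge\ \E_k\Big(|\Pi f|^2\Big(1-\frac{\E_k\psi}{\psi}\Big)\Big).
\end{align*}
The formula in \eqref{potential} defines $R_k$ on all of $\sD$, and $R_k\le0$ outside $\sG_k$. Summing over the classes therefore gives
\begin{align}\label{onesite}
\big\langle|\Pi f-\Pi g_k|^2\big\rangle\ge\tfrac14\E\big(\ind_\sD\,R_k\,|\Pi f|^2\big)\qquad\text{for }k\notin\{u,v\}.
\end{align}

\emph{Step 5: the sites $u$ and $v$.} If $K_u=\{u\}$, then $g_u^{++}=g_u^{-+}\ge g_u^{+-}=g_u^{--}$, because $g_u$ is increasing and does not depend on $x_u$. So $\Pi g_u=0$ on this event. The same reasoning applies to $v$, and hence
\begin{align}\label{roots}
\big\langle|\Pi f-\Pi g_w|^2\big\rangle\ge\tfrac14\E\big(\ind_\sD\,\ind\{K_w=\{w\}\}\,|\Pi f|^2\big)\qquad\text{for }w\in\{u,v\}.
\end{align}
By \eqref{leaves} and the bound $\sum_kJ_{kj}\le\alpha$, everywhere on $\sD$ we have
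\begin{align*}
\sum_{w\in\{u,v\}}\ind\{K_w=\{w\}\}+\sum_{k\notin\{u,v\}}R_k\ \ge\ 2\Big(\frac34-4\alpha e^{3\alpha}\Big).
\end{align*}
Adding \eqref{onesite} and \eqref{roots} over all sites completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
If $\alpha\le1/20$, then $8\alpha e^{3\alpha}\le0.4\,e^{0.15}<1/2$. For any couplings with $\alpha\le1/20$ and any pair $u\ne v$, Theorem \ref{thm:derivative}, Proposition \ref{prop:hardy} and \eqref{gapupper} therefore give
\begin{align*}
-\tfrac12\,\overline\partial_{uv}\lambda\ge(r_*-\lambda)\big\langle|\Pi f|^2\big\rangle\ge0.
\end{align*}
Pass from $J$ to $J'$ by raising one coupling at a time. All intermediate couplings satisfy $\alpha\le1/20$. Along each segment $\lambda$ is continuous and has nonpositive upper right Dini derivative, so it is nonincreasing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:killed}]
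As in the previous proof, it suffices to show that $\underline\partial_{uv}\Lambda\ge0$ for all $J\ge0$ and all $u\ne v$. Let $f$ be as in Lemma \ref{lem:increasing}(b), and put $U=W-\Lambda(J,W)$, so that $\sum_kr_kh_k=Uf$. Keeping $f$ fixed in \eqref{defLambda} and using \eqref{derivs} gives
\begin{align}\label{dini2}
\underline\partial_{uv}\Lambda\ge2\,\Cov(I,\Gamma f-Uf^2).
\end{align}
We use the discrete Picone inequality $(a-b)^2\ge(1-t)a^2+(1-1/t)b^2$, valid for all $t>0$. Taking $t=g_k(X)/f(X)$, we obtain on $\sA$
\begin{align*}
(\widehat f-\widehat{g_k})^2\ \ge\ \frac{h_k(X)}{f(X)}\,\widehat f^{\,2}-h_k(X)\,\frac{\widehat{g_k}^{\,2}}{g_k(X)}.
\end{align*}
The function $g_k$ is positive and does not depend on $x_k$. By Lemma \ref{lem:sort}(a) the variable $\widehat{g_k}^{\,2}/g_k(X)$ is nonincreasing in $X_k$. So \eqref{sign} yields
\begin{align*}
\E\big(\ind_\sA(\widehat f-\widehat{g_k})^2\big)\ge\E\Big(\ind_\sA\,\frac{h_k}{f}\,\widehat f^{\,2}\Big).
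\end{align*}
The equality case of \eqref{sign} gives $\E(\ind_\sA h_k^2)=\E(\ind_\sA h_kf)$. Combining these two facts with Lemma \ref{lem:sort}(c), we get
\begin{align*}
\Cov(I,h_k^2)\ge\E\Big(\ind_\sA\,\frac{h_k}{f}\,\big(\widehat f^{\,2}-f^2\big)\Big).
\end{align*}
Multiply by $r_k$, sum over $k$ and use \eqref{bracket} to obtain
\begin{align*}
\Cov(I,\Gamma f)\ge\Big\langle U^{++}\big((f^\vee)^2-(f^{++})^2\big)+U^{--}\big((f^\wedge)^2-(f^{--})^2\big)\Big\rangle.
\end{align*}
Subtracting the expression \eqref{covrep} for $\Cov(I,Uf^2)$ gives
\begin{align*}
\Cov(I,\Gamma f-Uf^2)\ge\Big\langle U^{++}(f^\vee)^2+U^{--}(f^\wedge)^2-U^{+-}(f^{+-})^2-U^{-+}(f^{-+})^2\Big\rangle.
\end{align*}
If $f^{+-}\ge f^{-+}$, the expression inside the brackets equals
\begin{align*}
(W^{++}-W^{+-})(f^\vee)^2-(W^{-+}-W^{--})(f^\wedge)^2.
\end{align*}
We have $X^{+-}\vee X^{-+}=X^{++}$ and $X^{+-}\wedge X^{-+}=X^{--}$. The assumptions on $W$ therefore give
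\begin{align*}
W^{++}-W^{+-}\ge W^{-+}-W^{--}\ge0.
\end{align*}
Since $f^\vee\ge f^\wedge>0$, the expression is nonnegative. The case $f^{+-}<f^{-+}$ follows by exchanging $u$ and $v$. By \eqref{dini2} we conclude that $\underline\partial_{uv}\Lambda\ge0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BKMP}
N.~Berger, C.~Kenyon, E.~Mossel and Y.~Peres.
Glauber dynamics on trees and hyperbolic graphs.
{\em Probab. Theory Related Fields}, 131:311--340, 2005.

\bibitem{Simons}
A.~Blanca, S.~Cannon and Y.~Zhang (scribes).
Open problem session, Simons Workshop on Approximate Counting, Markov Chains and Phase Transitions, February 2016.

\bibitem{BS}
F.~Brock and A.~Yu.~Solynin.
An approach to symmetrization via polarization.
{\em Trans. Amer. Math. Soc.}, 352:1759--1796, 2000.

\bibitem{CMR}
L.~Chayes, J.~Machta and O.~Redner.
Graphical representations for Ising systems in external fields.
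{\em J. Stat. Phys.}, 93:17--32, 1998.

\bibitem{DZ}
A.~Dembo and O.~Zeitouni.
{\em Large Deviations Techniques and Applications}.
Springer, second edition, 1998.

\bibitem{DG}
J.-M.~Drouffe and C.~Godr\`eche.
Temporal correlations and persistence in the kinetic Ising model: the role of temperature.
arXiv:cond-mat/0012068, 2000.

\bibitem{Ginibre}
J.~Ginibre.
General formulation of Griffiths' inequalities.
{\em Comm. Math. Phys.}, 16:310--328, 1970.

\bibitem{Glauber}
R.~J.~Glauber.
Time-dependent statistics of the Ising model.
{\em J. Math. Phys.}, 4:294--307, 1963.

\bibitem{Griffiths}
R.~B.~Griffiths.
Correlations in Ising ferromagnets. I.
{\em J. Math. Phys.}, 8:478--483, 1967.

\bibitem{Kargin}
V.~Kargin.
Relaxation time is monotone in temperature in the mean-field Ising model.
arXiv:1103.0327, 2011.

\bibitem{KS}
D.~G.~Kelly and S.~Sherman.
General Griffiths' inequalities on correlations in Ising ferromagnets.
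{\em J. Math. Phys.}, 9:466--484, 1968.

\bibitem{LPW}
D.~A.~Levin, Y.~Peres and E.~L.~Wilmer.
{\em Markov Chains and Mixing Times}.
American Mathematical Society, 2009.

\bibitem{Nacu}
\c{S}.~Nacu.
Glauber dynamics on the cycle is monotone.
{\em Probab. Theory Related Fields}, 127:177--185, 2003. arXiv:math/0305056.

\bibitem{RMC}
O.~Redner, J.~Machta and L.~F.~Chayes.
Graphical representations and cluster algorithms for critical points with fields.
{\em Phys. Rev. E}, 58:2749--2752, 1998.

\bibitem{Shirai}
T.~Shirai.
A remark on monotonicity for the Glauber dynamics on finite graphs.
{\em Proc. Japan Acad. Ser. A Math. Sci.}, 86, 2010.

\end{thebibliography}

\end{document}
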